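# A short proof of the Itô–Föllmer formula in Banach spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of Hirai's pathwise Itô formula for càdlàg paths in Banach spaces, in both its weak and its strong form. We cut the path at its successive exit times from small balls and compare both sides of the formula with the same finite sum. The proof uses fewer hypotheses than the original. In particular, it does not use Hirai's Condition (C) on the partitions.

## 1. Known results and what is new

Föllmer [2] proved Itô's formula for càdlàg paths in $\mathbb R^d$ that have quadratic variation along a sequence of partitions with vanishing mesh. Norvaiša [7] treated real regulated paths along nested partitions. Hirai [4] gave a finite-dimensional $C^{1,2}$ version, and then extended it to Banach spaces, to weakly convergent quadratic variations, and to partitions whose mesh need not vanish [5, Theorem 3.6]. This last theorem is our subject, and I know of no other proof of it. The rough-path formulas with jumps of Friz and Zhang [3] and Li and Gao [6] assume finite $p$-variation and do not contain it.

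The proof in [5], like those in [2, 4], has two stages.

1. One shows that weighted quadratic sums converge to Stieltjes integrals. In [5] this is Lemma 3.10, which rests on four further lemmas.
2. One separates large jumps from small jumps. In [4, 5] this gives a decomposition into eight sums, each of which is passed to the limit or estimated.

The proof in [5] also uses a three-part Condition (C) on the partitions, and an extension of vector integration with its own dominated convergence theorem.

We replace both stages by one comparison. We combine the finite-variation argument and the quadratic variation into a single path $Y$, so that Taylor's formula becomes the single inequality (5) below. We apply this inequality once to the jumps and once to the cells of the partition. No theorem on weighted quadratic sums, no sorting of jumps by size, and no measure theory is needed.

The resulting statement improves on that of [5] in three ways:

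* Condition (C) is dropped. Section 5 shows that it was redundant.
* Continuity of $D_xf$ is not assumed.
* Finite 2-variation is replaced by the weaker bound (H3).

The individual tools are classical. Telescoping and Taylor expansion are as in [2]. Cutting a càdlàg path into pieces of small oscillation is standard [1, §12] and appears in [3, 5, 6]. Freezing a coefficient on such pieces is used in [5, §6], where relatives of Lemma 2(b) also appear. The new point is that one set of exit times handles the Stieltjes integrals, the jumps and the Taylor remainder together.

## 2. The theorem

Let $E,E_1,F,G$ be real Banach spaces and let $B\colon E\times E\to E_1$ be bounded and bilinear. Following [5], $\mathcal L_c(F,G)$ is the space of bounded operators with the topology given by the seminorms
$$
\rho_K(\Lambda)=\inf\{C>0:\ \|\Lambda x\|\le C\|x\|\text{ for all }x\in K\},\qquad K\subset F\text{ compact}.
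$$

Let $(\pi_n)$ be a sequence of partitions. Each consists of *cells* $(s_k,s_{k+1}]$ with $0=s_0<s_1<\cdots\to\infty$. For $s>0$, let $u_n(s)$ be the left endpoint of the cell of $\pi_n$ that contains $s$. Let $\pi_n^t$ consist of the nonempty intersections of the cells of $\pi_n$ with $(0,t]$.

A càdlàg path $Y$ of finite variation has absolutely summable jumps on bounded intervals. Its continuous part $Y^c_t=Y_t-\sum_{0<s\le t}\Delta Y_s$ also has finite variation. Our Stieltjes integrands will be left-continuous with right limits in operator norm, hence uniform limits of step functions. So the integral is the elementary one: it is a finite sum for step functions, and it is extended by the bound
$$
\Big\|\int_r^t k_s\,dY_s\Big\|\le\sup_{r<s\le t}\|k_s\|\,\operatorname{Var}(Y;[r,t]).
$$
It agrees with the integral of [5], which has the same two properties.

**Theorem.** *Let $Z=(A,X)$ be a càdlàg path in $F\times E$, with $A$ of finite variation, and let $f\colon F\times E\to G$. Assume the following.*

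**(H1)** *For every $s>0$, $Z_{u_n(s)}\to Z_{s-}$.*

**(H2)** *There is a càdlàg path $Q$ of finite variation in $E_1$, with $Q_0=0$, such that for every $t>0$*
$$
\sum_{(u,v]\in\pi_n^t}B(X_v-X_u,X_v-X_u)\to Q_t\ \text{ weakly},\qquad \Delta Q_t=B(\Delta X_t,\Delta X_t).
$$

**(H3)** *For every $t>0$, $\ \sup_n\sum_{(u,v]\in\pi_n^t}\|B(X_v-X_u,X_v-X_u)\|<\infty$.*

**(H4)** *The function $f(a,x)$ is Gâteaux differentiable in $a$ and twice Gâteaux differentiable in $x$. The map $D_af\colon F\times E\to\mathcal L_c(F,G)$ is continuous. There is a continuous map $D_B^2f\colon F\times E\to\mathcal L_c(E_1,G)$ with $D_x^2f(z)(\xi,\xi)=D_B^2f(z)B(\xi,\xi)$ for all $z$ and $\xi$.*

*Then, for every $T>0$, the weak limit*
$$
\int_0^TD_xf(Z_{s-})\,dX_s:=\lim_{n\to\infty}\sum_{(u,v]\in\pi_n^T}D_xf(Z_u)(X_v-X_u)
$$
*exists, and*
$$
\begin{aligned}
f(Z_T)-f(Z_0)={}&\int_0^TD_af(Z_{s-})\,dA^c_s+\int_0^TD_xf(Z_{s-})\,dX_s+\frac12\int_0^TD_B^2f(Z_{s-})\,dQ^c_s\\
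&+\sum_{0<s\le T}\big\{f(Z_s)-f(Z_{s-})-D_xf(Z_{s-})\Delta X_s\big\}.
\end{aligned}\tag{1}
$$
*The series converges absolutely. If the convergence in* (H2) *holds in norm, then the Riemann sums converge in norm.*

This contains [5, Theorem 3.6] in full. In the terminology of [5], (H1) says that $(\pi_n)$ approximates $(A,X)$ from the left, and (H2) says that $Q=Q_B(X,X)$ is the weak $B$-quadratic variation. Hypothesis (H4) is part of the assumptions on $f$ there. Finally, (H3) follows from the assumption of finite 2-variation, $\sup_n\sum_{\pi_n^t}\|X_v-X_u\|^2<\infty$, because $B$ is bounded. Taking $B=\otimes$ gives the version for tensor quadratic variations.

## 3. Two lemmas

**Lemma 1.** *A map from a metric space into $\mathcal L_c$ is continuous if and only if it is continuous in operator norm.*

*Proof.* It suffices to show that the two topologies have the same null sequences. Clearly $\rho_K\le\|\cdot\|$. Conversely, let $\Lambda_k\to0$ in $\mathcal L_c$. We may assume that the operators act on a nonzero space. Choose $x_k$ with $\|x_k\|=1/k$ and $\|\Lambda_kx_k\|\ge\frac12\|\Lambda_k\|\|x_k\|$. The set $K=\{0,x_1,x_2,\dots\}$ is compact, and $\|\Lambda_k\|\le2\rho_K(\Lambda_k)\to0$. ∎

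**Lemma 2.** *Let $Z$ be a càdlàg path satisfying* (H1), *and let $T,\delta>0$. There are times $0=t_0<\dots<t_m=T$ such that, for $1\le i\le m$:*

(a) *$\|Z_s-Z_{t_{i-1}}\|\le\delta$ for $t_{i-1}\le s<t_i$;*

(b) *the cell $(u_i^n,v_i^n]$ of $\pi_n^T$ containing $t_i$ satisfies $v_i^n\to t_i$ as $n\to\infty$.*

*Proof.* As long as $t_{i-1}<T$, put
$$
t_i=T\wedge\inf\{s>t_{i-1}:\ \|Z_s-Z_{t_{i-1}}\|>\delta\}.
$$
Then (a) holds. Right-continuity gives $t_i>t_{i-1}$, and also $\|Z_{t_i}-Z_{t_{i-1}}\|\ge\delta$ if $t_i<T$. Hence $T$ is reached in finitely many steps, since otherwise $Z$ would have no left limit at $\sup_it_i$.

For (b), note first that $v_m^n=T$. Suppose that $i<m$ and $v_i^n\not\to t_i$. Then there is $r>t_i$ such that $[t_i,r]$ lies in a single cell of $\pi_n$ for infinitely many $n$. For these $n$, the function $u_n$ is constant on $[t_i,r]$. So (H1) gives $Z_{s-}=Z_{t_i-}$ for all $s\in[t_i,r]$. Since $Z_s=\lim_{s'\downarrow s}Z_{s'-}$, the path equals $Z_{t_i-}$ on $[t_i,r)$. By (a), it therefore stays within $\delta$ of $Z_{t_{i-1}}$ on all of $[t_{i-1},r)$. This contradicts the definition of $t_i$. ∎

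## 4. Proof of the theorem

Fix $T>0$. Give $F\times E$ the maximum norm and $W=F\times E_1$ the sum norm. Limits as $n\to\infty$ in $W$ and $G$ are weak limits, or norm limits if (H2) holds in norm. Bounded operators preserve both kinds.

For $z=(a,x)$ and $z'=(a+\alpha,x+\xi)$, put
$$
R(z,z')=f(z')-f(z)-D_xf(z)\xi,\qquad q(z,z')=\big(\alpha,\tfrac12B(\xi,\xi)\big)\in W.
$$
Define the operator $h(z)\colon W\to G$ by
$$
h(z)(\alpha,\beta)=D_af(z)\alpha+D_B^2f(z)\beta .
$$
By Lemma 1, $h$ is continuous in operator norm. Put
$$
Y=(A-A_0,\tfrac12Q),\qquad Y^n_t=\sum_{(u,v]\in\pi_n^t}q(Z_u,Z_v).
$$
By (H2), (H3) and the finite variation of $A$,
$$
Y_t^n\to Y_t,\qquad \Delta Y_t=q(Z_{t-},Z_t),\qquad M:=\sup_n\sum_{(u,v]\in\pi_n^T}\|q(Z_u,Z_v)\|<\infty. \tag{2}
$$
The increments of $f(Z)$ along $\pi_n^T$ telescope. So we must prove that
$$
L_n:=\sum_{(u,v]\in\pi_n^T}R(Z_u,Z_v)\ \longrightarrow\ L:=\int_0^Th(Z_{s-})\,dY^c_s+\sum_{0<s\le T}R(Z_{s-},Z_s), \tag{3}
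$$
and that the series converges absolutely.

**Step 1. The Taylor estimate.** Go from $z$ to $z'$ by changing first $x$ and then $a$. The one-variable Taylor formula on these two segments gives
$$
R(z,z')=\int_0^1D_af(a+\theta\alpha,x+\xi)\,\alpha\,d\theta+\int_0^1(1-\theta)\,D_B^2f(a,x+\theta\xi)\,B(\xi,\xi)\,d\theta. \tag{4}
$$
In particular, $R$ is continuous.

Let $\varepsilon>0$. The set $Z([0,T])$ is relatively compact, because every sequence of times has a monotone subsequence. Since $h$ is continuous, there is $\delta>0$ such that $\|h(z)-h(w)\|\le\varepsilon$ whenever $w\in Z([0,T])$, $z\in F\times E$ and $\|z-w\|\le\delta$.

Take the times $t_i$ of Lemma 2 for this $\delta$. Put $h_i=h(Z_{t_{i-1}})$, and let $U_i$ be the closed ball of radius $\delta$ about $Z_{t_{i-1}}$. This ball is a product of two convex sets, so if it contains $z$ and $z'$, it contains both segments. Replacing the derivatives in (4) by their values at the centre gives
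$$
\|R(z,z')-h_i\,q(z,z')\|\le\varepsilon\,\|q(z,z')\|\qquad(z,z'\in U_i). \tag{5}
$$
We now compare both sides of (3) with the finite sum
$$
S=\sum_{i=1}^m\Big\{h_i\big(Y_{t_i-}-Y_{t_{i-1}}\big)+R(Z_{t_i-},Z_{t_i})\Big\}.
$$

**Step 2. Apply (5) to the jumps.** For $t_{i-1}<s<t_i$, both $Z_{s-}$ and $Z_s$ lie in $U_i$. Thus
$$
\|R(Z_{s-},Z_s)-h_i\Delta Y_s\|\le\varepsilon\|\Delta Y_s\|.
$$
The jumps of $Y$ are absolutely summable, so the series in (3) converges absolutely. Since
$$
Y_{t_i-}-Y_{t_{i-1}}=Y^c_{t_i}-Y^c_{t_{i-1}}+\sum_{t_{i-1}<s<t_i}\Delta Y_s,
$$
we have
$$
L-S=\sum_{i=1}^m\Big\{\int_{t_{i-1}}^{t_i}\big(h(Z_{s-})-h_i\big)\,dY^c_s+\sum_{t_{i-1}<s<t_i}\big(R(Z_{s-},Z_s)-h_i\Delta Y_s\big)\Big\}.
$$
Each integrand has norm at most $\varepsilon$. Hence
$$
\|L-S\|\le\varepsilon V,\qquad V:=\operatorname{Var}(Y^c;[0,T])+\sum_{0<s\le T}\|\Delta Y_s\|<\infty. \tag{6}
$$

**Step 3. Apply (5) to the cells.** Put $v_0^n=0$. By Lemma 2(b), for large $n$ we have $v_{i-1}^n<t_i$ for every $i$, and therefore
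$$
t_{i-1}\le v_{i-1}^n\le u_i^n<t_i .
$$
So $\pi_n^T$ consists of the $m$ distinct cells $(u_i^n,v_i^n]$ and the cells that fill the possibly empty gaps $(v_{i-1}^n,u_i^n]$. A cell $(u,v]$ in the $i$-th gap has $Z_u,Z_v\in U_i$. Summing (5) over the cells in the gaps gives
$$
\|L_n-S_n\|\le\varepsilon M,\qquad S_n:=\sum_{i=1}^m\Big\{h_i\big(Y^n_{u_i^n}-Y^n_{v_{i-1}^n}\big)+R(Z_{u_i^n},Z_{v_i^n})\Big\}. \tag{7}
$$
By (H1), $Z_{u_i^n}\to Z_{t_i-}$. By Lemma 2(b) and right-continuity, $Z_{v_i^n}\to Z_{t_i}$. Hence, by (2) and the continuity of $q$,
$$
\begin{aligned}
Y^n_{u_i^n}&=Y^n_{t_i}-q(Z_{u_i^n},Z_{t_i})\ \to\ Y_{t_i}-\Delta Y_{t_i}=Y_{t_i-},\\
Y^n_{v_i^n}&=Y^n_{u_i^n}+q(Z_{u_i^n},Z_{v_i^n})\ \to\ Y_{t_i-}+\Delta Y_{t_i}=Y_{t_i}.
\end{aligned}
$$
Also $Y^n_0=Y_0=0$, and $R$ is continuous. So $S_n\to S$, term by term.

Together with (6) and (7), this gives
$$
\limsup_{n\to\infty}|\langle g^*,L_n-L\rangle|\le\varepsilon(M+V)\qquad(g^*\in G^*,\ \|g^*\|\le1).
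$$
If (H2) holds in norm, it gives $\limsup_n\|L_n-L\|\le\varepsilon(M+V)$. Since $M$ and $V$ do not depend on $\varepsilon$, (3) follows in both cases. ∎

## 5. Two remarks on the hypotheses

Neither remark is needed for the proof.

**Condition (C) follows from (H1).** Let $J_\varepsilon$ be the running sum of the jumps of $Z$ that have norm at least $\varepsilon$. Condition (C) of [5, Definition 3.4] requires the following for every $T>0$.

* (C1) For each $\varepsilon>0$ and all large $n$, every cell of $\pi_n^T$ contains at most one jump time of $J_\varepsilon$.
* (C2) For each jump time $s\le T$ of $Z$, the increment of $Z$ over the cell of $\pi_n^T$ containing $s$ tends to $\Delta Z_s$.
* (C3) The largest oscillation $O_{n,\varepsilon}$ of $Z-J_\varepsilon$ on a cell of $\pi_n^T$ satisfies $\limsup_{\varepsilon\downarrow0}\limsup_nO_{n,\varepsilon}=0$.

Apply Lemma 2 with $\delta=\varepsilon/3$. By (a), every jump of $J_\varepsilon$ in $(0,T]$ occurs at some $t_i$. By (b), for large $n$ each cell contains at most one $t_i$. This gives (C1). It also gives $O_{n,\varepsilon}\le2\delta+\varepsilon+2\delta<3\varepsilon$, and hence (C3). For (C2), take $\varepsilon=\|\Delta Z_s\|$. Then $s=t_i$ for some $i$, and $Z_{v_i^n}-Z_{u_i^n}\to\Delta Z_s$.

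**The topology in (H4) cannot be replaced by uniform convergence on compact sets.** The notation $\mathcal L_c$ often denotes that weaker topology, with seminorms $\sup_{x\in K}\|\Lambda x\|$ in place of the seminorms $\rho_K$ of [5]. With that change, formula (1) can fail even when all the other hypotheses of [5] hold.

Take partitions with vanishing mesh, and let
$$
F=\{0\},\quad E=L^2(0,1),\quad E_1=L^1(0,1),\quad G=\mathbb R,\quad B(x,y)=xy,\quad X_t=1_{(0,t\wedge1)}.
$$
Every quadratic sum in (H2) equals $Q_t=1_{(0,t\wedge1)}$, which is a Lipschitz path in $L^1$. Moreover $\sum_{\pi_n^t}\|X_v-X_u\|^2=t\wedge1$.

Choose $\psi\in C_c^\infty(\mathbb R)$ equal to $0$ near $0$ and to $1$ near $1$. Consider the classical integral functional $f(x)=\int_0^1\psi(x(r))\,dr$. By dominated convergence, $f$ is twice Gâteaux differentiable, with
$$
D_xf(x)=\psi'\circ x\in L^2,\qquad D_B^2f(x)=\psi''\circ x\in L^\infty=(L^1)^*.
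$$
The first map is Lipschitz. If $x_k\to x$ in $L^2$, then $\psi''\circ x_k\to\psi''\circ x$ boundedly in measure. These uniformly bounded functionals therefore converge pointwise on $L^1$, and so uniformly on its compact subsets.

Both derivatives vanish along the continuous path $X$, so the right side of (1) is $0$. But $f(X_1)-f(X_0)=1$.
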